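\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\sExt}{{\mathcal E}xt}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\into}{\hookrightarrow}
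\newcommand{\ratl}{\dashrightarrow}
\newcommand{\wt}[1]{{\widetilde{#1}}}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{\textbf{.}}{.5em}{\thmnote{#3}}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{citing}
\newtheorem*{custom}{}
\numberwithin{equation}{section}

\title[A short proof of Lehn's theorem]{Symplectic eightfolds from singular cubics~---\\ A short proof of Lehn's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of C.~Lehn. For a cubic fourfold with simple isolated singularities and without planes, the space of generalized twisted cubics contracts to a symplectic variety of dimension eight, which contains the cubic as a Lagrangian subvariety. Projection from a singular point yields a $2$-form of rank eight on one component of this space. A duality argument then shows at once that there is no other component, that the space is normal, and that the form becomes symplectic after the contraction.
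\end{abstract}

\maketitle

\setlength{\parindent}{0em}
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parskip}{0.4em}

\section{Introduction}\label{sec intro}

Lehn, Lehn, Sorger and van Straten \cite{LLSvS} obtained a symplectic eightfold $Z(Y)$ from the space $M_3(Y)$ of generalized twisted cubics on a smooth cubic fourfold $Y$ without planes. C.~Lehn \cite{Le} extended this to cubics with simple singularities, where $Z(Y)$ is a symplectic variety in the sense of \cite{Be00}. The purpose of this note is to give a simpler proof of his result.

\begin{custom}[Theorem \ref{theorem main}]
Let $Y\subset\P^5$ be a cubic fourfold which contains no plane and whose singularities are isolated and simple. Then there exist a smooth $\P^2$-fibration $a$ and a birational morphism $b$,
\[
M_3(Y)\xrightarrow{\ a\ }Z'(Y)\xrightarrow{\ b\ }Z(Y),
\]
where $Z(Y)$ is a projective symplectic variety of dimension $8$. There is also a closed immersion $\iota:Y\into Z(Y)$ which sends $Y^\reg$ into $Z(Y)^\reg$ and whose image is Lagrangian.
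\end{custom}

The proof in \cite{Le}, the only one we know of, establishes three properties by three different methods. For normality, it bounds the families of cones and of non-normal surfaces among the linear sections of $Y$, and it reruns the smoothness proof of \cite{LLSvS} for curves that avoid the singular points. Non-degeneracy of the $2$-form comes from the work of de Jong and Starr \cite{dJS}. To extend the form to a resolution, it identifies $Z(Y)$ birationally with a compactified Jacobian, following Starr, and applies Namikawa's extension theorem \cite{Na}.

We replace these steps by two observations.
\begin{enumerate}
\item Projection from a singular point immerses a $10$-dimensional open subset of $M_3(Y)$ into the Hilbert scheme of six points on a K3 surface. A symplectic form in dimension $12$ has rank at least $8$ on any subspace of dimension $10$. So a resolution of one component of $Z'(Y)$ carries a holomorphic $2$-form $\sigma$ with $\sigma^4\neq0$. The question of extending the form does not arise.
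\item By duality, $\sigma^4$ defines a section of the expected canonical bundle of the whole scheme $Z'(Y)$. This section has to vanish where other components are attached, where $Z'(Y)$ is not normal, and where $\sigma$ degenerates. But the expected canonical divisor is $3D$ for an exceptional divisor $D$, so on our component the section has no zeros outside $D$.
\end{enumerate}

The map in (1) is part of Starr's construction \cite[\S 6]{Le}, and pulling back $2$-forms along families of points on a surface goes back to Mumford \cite{Mu}. For the variety of lines, the form is transported from a Hilbert square in \cite{BHS,BCL}. The algebra in (2) is a variant of the classical conductor and linkage formulas, see \cite{PS}. A similar principle appears in the proof of \cite[Theorem 1.1]{KLSV}, where adjunction shows that a non-uniruled component is the whole fiber of a minimal model of a $K$-trivial degeneration. Our version applies to the given scheme, and it does not require knowing beforehand that this scheme has the expected dimension.

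As in \cite{Le}, the starting point is \cite{LLSvS}. We use its $\P^2$-fibration for the universal integral cubic surface and its main theorems on smooth cubic fourfolds. We need only the statements, which are recalled in section \ref{sec fibration}. The connectedness argument, the description of $D$, and the idea of contracting $D$ by means of the line bundle $L$ below and a vanishing theorem are taken from \cite{LLSvS,Le}. No result of \cite{Le} is assumed.

\subsection*{Structure of the article}
In section \ref{sec fibration} we let the cubic vary. The total space of the schemes $Z'(Y)$ is smooth, and its canonical class can be read off from a single smooth fiber. Adjunction then gives the normal bundle of $D$. Section \ref{sec form} constructs the $2$-form and is the only place where the singularities have to be simple. Section \ref{sec normal} contains the duality argument. In section \ref{sec contraction} we contract $D$ and prove the theorem.

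\subsection{Notations}
We work over $\C$. Let $\P^5=\P(V)$, so that cubic forms are elements of $S^3V$. The Grassmannian $G=\Gr(V,4)$ parametrizes $3$-spaces $P\subset\P^5$, and $W$ is its universal quotient bundle. We write $B$ for the class of $\det W$ and $h$ for the hyperplane class of $\P^5$, and we keep these letters for pullbacks.

The closure of the set of twisted cubics in the Hilbert scheme of $\P^n$ is $M_3(\P^n)$, and $M_3(Y)$ is the scheme $M_3(\P^5)\cap\Hilb(Y)$. The linear span of a curve $C$ is $P_C$. A \emph{smooth $\P^2$-fibration} is a smooth projective morphism with fibers $\P^2$. \emph{Simple} means of type ADE. A \emph{symplectic variety} is a normal variety with a closed non-degenerate $2$-form on its regular locus which extends holomorphically to one, and hence to every, resolution.

\section{The \texorpdfstring{$\P^2$}{P2}-fibration and its canonical class}\label{sec fibration}

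We begin with the results quoted from \cite{LLSvS}. The first collects facts due to Ellingsrud, Piene, Schlessinger and Str\o mme.

\begin{proposition}[{\cite[\S 1]{LLSvS}}]\label{proposition hilb}
The variety $M_3(\P^3)$ is smooth of dimension $12$, and the complement of its open orbit $\PGL_4/\PGL_2$ contains exactly two prime divisors. One of them is the smooth divisor of \emph{non-CM curves}. These are the curves whose ideal is, in suitable coordinates,
\begin{equation}\label{eq ideal}
(x_0^2,\,x_0x_1,\,x_0x_2,\,g),\qquad 0\neq g\in(x_1,x_2)^2\subset\C[x_1,x_2,x_3],\quad \deg g=3.
\end{equation}
The map $C\mapsto P_C$ makes $M_3(\P^5)$ the bundle over $G$ with fiber $M_3(\P^3)$ associated with $W$. The cubic forms vanishing on $C$ form a subbundle of corank $10$ of $S^3V\otimes\sO_{M_3(\P^5)}$.
\end{proposition}

\begin{theorem}[{\cite[Theorem 3.13 and \S 4]{LLSvS}}]\label{theorem universal}
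Let $\sS$ be the variety of pairs consisting of a $3$-space $P\in G$ and an integral cubic surface in $P$. Let $\sR\to\sS$ be the relative scheme of generalized twisted cubics on these surfaces. It factors as $\sR\to\sH\to\sS$, where the first map is a smooth $\P^2$-fibration and the second is projective and surjective.
\end{theorem}

Let $U\subset S^3V\cong\A^{56}$ be the open set of forms $f$ that vanish on no plane. For such $f$ all the surfaces $\{f=0\}\cap P$ are integral, so they define a morphism $U\times G\to\sS$. Pulling back $\sR\to\sH\to\sS$, we obtain
\[
\sM\xrightarrow{\ a\ }\sZ'\xrightarrow{\ \delta\ }U\times G .
\]
For $Y=\{f=0\}$ the fiber of $\sM$ over $f\in U$ is $M_3(Y)$. By definition $Z'(Y)$ is the fiber of $\phi:\sZ'\to U$ over $f$. Thus $a:M_3(Y)\to Z'(Y)$ is a smooth $\P^2$-fibration of projective schemes.

\begin{theorem}[{\cite[Theorems A and B, \S 4]{LLSvS}, see also \cite[\S 1.1]{LLMS}}]\label{theorem smooth}
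Let $Y$ be a smooth cubic fourfold without planes. Then $Z'(Y)$ is the blow-up of a connected projective symplectic manifold $Z(Y)$ of dimension $8$ along a Lagrangian submanifold isomorphic to $Y$. The exceptional divisor is the image under $a$ of the set of non-CM curves.
\end{theorem}

\begin{lemma}\label{lemma total}
The scheme $\sZ'$ is a smooth irreducible variety of dimension $64$. Every fiber $Z'(Y)$ is connected and is cut out by $56$ functions. In particular, its components have dimension $\geq8$.
\end{lemma}
\begin{proof}
By Proposition \ref{proposition hilb}, $\sM$ is open in a vector bundle of rank $46$ over the smooth $20$-fold $M_3(\P^5)$. This gives the first claim, because $a$ is smooth and surjective. The general fiber of $\phi$ is connected by Theorem \ref{theorem smooth}. As $U$ is normal, Stein factorization shows that all fibers are connected.
\end{proof}

Next we describe the non-CM locus. The variety $\P(W)=\{(y,P)\mid y\in P\}$ has dimension $11$ and canonical class $-6B+(B-4h)$. Differentiating $f|_P$ at $y$ defines a surjection of vector bundles $S^3V\otimes\sO\to W(2h)$ on $\P(W)$. Hence
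\[
\sT=\{(f,y,P)\in U\times\P(W)\mid f|_P\text{ is singular at }y\}
\]
is smooth with normal bundle $W(2h)$, and
\begin{equation}\label{eq KT}
K_\sT\sim(-5B-4h)+(B+8h)=4h-4B .
\end{equation}

\begin{lemma}\label{lemma D}
The divisor $\sJ\subset\sM$ of non-CM curves is the preimage of a smooth divisor $\sD\subset\sZ'$, and $\sD\cong\sT$ over $U\times G$.
\end{lemma}
\begin{proof}
The divisor $\sJ$ is smooth and irreducible by Proposition \ref{proposition hilb}. Its image $\sD$ is not all of $\sZ'$, by Theorem \ref{theorem smooth}. So $a^{-1}(\sD)$ is an integral proper closed subscheme containing $\sJ$. It therefore equals $\sJ$, and $\sD$ is a smooth divisor.

The net of quadrics in \eqref{eq ideal} varies algebraically with $C$. These nets form one $\GL(V)$-orbit, isomorphic to the variety of flags $y\in\Pi\subset P$, where $P=P_C$, $\Pi=\{x_0=0\}$ and $y=\{x_0=x_1=x_2=0\}$. The ideal \eqref{eq ideal} lies in the square of the ideal of $y$, so we get a morphism $\sJ\to\sT$. Given $(f,y,P)\in\sT$ and a plane $\Pi$ with $y\in\Pi\subset P$, there is exactly one non-CM curve on $\{f=0\}$ with this flag, namely the one with $g=f|_\Pi\neq0$. Thus $C\mapsto\Pi$ maps each fiber of $\sJ\to\sT$ bijectively to a $\P^2$ of planes.

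On a fiber of $a:\sJ\to\sD$ the pair $(f,P)$ is constant. So is $y$, since it moves in the singular locus of an integral surface and every morphism from $\P^2$ to a curve is constant. This fiber then injects into the $\P^2$ of planes, and so fills it. Hence $\sJ\to\sT$ descends to a bijective morphism $\sD\to\sT$ of smooth varieties, which is an isomorphism.
\end{proof}

\begin{corollary}\label{corollary D}
Let $Y$ have isolated singularities and contain no plane. Put $D=\sD\cap Z'(Y)$, let $\pi:D\to Y$ be the map $(y,P)\mapsto y$, and put $D^\circ=\pi^{-1}(Y^\reg)$. Then $D$ is integral of dimension $7$, and $D^\circ\to Y^\reg$ is a $\P^3$-bundle on whose fibers $B$ has degree $1$. The scheme $Z'(Y)$ is smooth of dimension $8$ along $D^\circ$.
\end{corollary}
\begin{proof}
Over $Y^\reg$ the scheme $D$ is the bundle of $3$-spaces $P$ with $y\in P\subset T_yY$, whose fibers are linear $\P^3$'s in $G$. Over each of the finitely many singular points the fiber is the Grassmannian of all $P\ni y$, of dimension $6$. Since $D$ is locally given by four equations in $\P(W)$, its components have dimension $\geq7$. So $D$ is an irreducible, generically smooth local complete intersection, hence integral. At points of $D^\circ$ the tangent space of $Z'(Y)$ has dimension $\leq7+1$, and the last claim follows from Lemma \ref{lemma total}.
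\end{proof}

\begin{proposition}\label{proposition canonical}
The classes $B$ and $\sD$ span $\Pic(\sZ')\otimes\Q$. With $L=B+\sD$ we have
\[
K_{\sZ'}\sim3\sD\qquad\text{and}\qquad 4L|_\sD\sim4h .
\]
In particular, $\sO(\sD)$ restricts to $\sO_{\P^3}(-1)$ on the fibers of $D^\circ\to Y^\reg$.
\end{proposition}
\begin{proof}
Over the big Schubert cell of $G$, the smooth curves form an open subset $\A^8\times\PGL_4/\PGL_2$ of $M_3(\P^5)$. This subset is unirational and has finite Picard group, and its complement contains three prime divisors. So $\Pic M_3(\P^5)$ is finitely generated of rank $\leq3$. It is torsion free, because smooth projective unirational varieties are simply connected \cite{Se}.

Fix a smooth cubic $Y_0$ without planes and consider
\[
\Pic M_3(\P^5)\longrightarrow\Pic\sM\longrightarrow\Pic M_3(Y_0).
\]
The first map is surjective, as $\sM$ is open in a vector bundle. An ample class, $B$ and the non-CM divisor have linearly independent images in the last group. Indeed, only the first of them is non-trivial on the fibers of $a$, and on $Z'(Y_0)$ the class $B$ is non-zero and basepoint-free, while the exceptional divisor is effective and not nef. So the composition is injective. It follows that the second map is injective and that the three classes form a basis of $\Pic(\sM)\otimes\Q$. Since $a^*$ is injective, $B$ and $\sD$ span $\Pic(\sZ')\otimes\Q$, and $\Pic\sZ'\to\Pic Z'(Y_0)$ is injective.

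We may therefore check $K_{\sZ'}\sim3\sD$ on $Z'(Y_0)$, which has trivial normal bundle and on which $\sD$ cuts out the reduced exceptional divisor by Corollary \ref{corollary D}. There it is the formula for the blow-up of a symplectic manifold in codimension $4$. Finally, adjunction and \eqref{eq KT} give $4\sD|_\sD\sim K_\sD\sim4h-4B$.
\end{proof}

\section{Singular cubics and six points on a K3 surface}\label{sec form}

From now on $Y=\{f=0\}$ has simple isolated singularities and contains no plane, and we write $M_3$ and $Z'$ for $M_3(Y)$ and $Z'(Y)$. In view of Theorem \ref{theorem smooth} we assume that $Y$ has a singular point $p$. In coordinates with $p=[0:\ldots:0:1]$ we have
\[
f=x_5f_2(x_0,\ldots,x_4)+f_3(x_0,\ldots,x_4),
\]
and $f_2\neq0$ because simple singularities are double points. Let $\rho:\P^5\setminus\{p\}\to\P^4$ be the projection and put $S=\{f_2=f_3=0\}\subset\P^4$. Then $\rho$ induces an isomorphism
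\begin{equation}\label{eq projection}
Y\setminus\{f_2=0\}\ \cong\ \P^4\setminus\{f_2=0\},
\end{equation}
and it maps the scheme $(Y\setminus\{p\})\cap\{f_2=0\}$ to $S$. The following lemma is due to Wall \cite[Theorem 2.1]{Wa}; we include the argument.

\begin{lemma}\label{lemma k3}
The scheme $S$ is a surface with at worst simple singularities, and its minimal resolution $\wt S$ is a K3 surface.
\end{lemma}
\begin{proof}
The ADE normal forms show that blowing up a simple singularity produces only simple singularities. So the singularities of $\Bl_pY$ are isolated and simple. In the $\P^1$-bundle $\Bl_p\P^5\to\P^4$, with local fiber coordinates $[u:v]$, the equation of $\Bl_pY$ is $uf_2+vf_3=0$.

Let $x\in S$. If both $df_2$ and $df_3$ vanished at $x$, then $\Bl_pY$ would be singular along the whole fiber over $x$. So there are analytic coordinates $z_1,\ldots,z_4$ at $x$ in which one of $f_2,f_3$ is $z_4$. Write the other as $g(z_1,z_2,z_3)+z_4r$. After translating an affine fiber coordinate by $r$, the equation of $\Bl_pY$ becomes $g(z_1,z_2,z_3)+z_4w=0$. This is a stabilization of the germ $(S,x)=\{g=0\}\subset\C^3$, which is therefore smooth or simple. As a complete intersection of type $(2,3)$, the surface $S$ is connected with $\omega_S\cong\sO_S$ and $H^1(\sO_S)=0$. Hence $\wt S$ is a K3 surface.
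\end{proof}

Let $M^\circ\subset M_3$ be the open subscheme of smooth twisted cubics $C$ such that $p\notin P_C$, the hyperplane $\rho(P_C)\subset\P^4$ cuts $S$ in a smooth curve, and $f_2$ has exactly six zeros on $C$. Following Starr \cite[\S 6]{Le}, we consider the morphism
\[
\mu:M^\circ\to\Hilb^6(S^\reg)\subset\Hilb^6(\wt S),\qquad C\mapsto\rho\bigl(C\cap\{f_2=0\}\bigr).
\]

\begin{lemma}\label{lemma immersion}
The scheme $M^\circ$ is non-empty and smooth of dimension $10$, and $\mu$ is injective on tangent spaces.
\end{lemma}
\begin{proof}
Choose a hyperplane $\Lambda\subset\P^4$ such that $\Gamma=S\cap\Lambda$ is a smooth curve. It is irreducible and spans $\Lambda$, so the quadric $\Lambda\cap\{f_2=0\}$ is integral. Six general points of $\Gamma$ are in linearly general position and thus lie on a twisted cubic $C'\subset\Lambda$. The twisted cubics on an integral quadric surface depend on only five parameters, and each meets $\Gamma$ in a finite set. So $f_2$ does not vanish identically on $C'$. Parametrize $C'$ by binary cubic forms $\gamma=(\gamma_0,\ldots,\gamma_4)$. The sextic $f_2(\gamma)$ has six distinct roots, and they are also roots of $f_3(\gamma)$. Hence $\gamma_5=-f_3(\gamma)/f_2(\gamma)$ is a cubic form, and $[\gamma_0:\ldots:\gamma_5]$ is a twisted cubic on $Y$. Its span projects onto $\Lambda$ and so misses $p$. This is a point of $M^\circ$.

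Let $C\in M^\circ$ and $C'=\rho(C)$, and let $\theta\in T_CM_3\subset H^0(N_{C/\P^5})$ be in the kernel of $d\mu$. Its projection is a first order deformation of $C'$ through six fixed points, that is, a section of
\[
N_{C'/\P^4}\cong\sO_{\P^1}(5)^{\oplus2}\oplus\sO_{\P^1}(3)
\]
with six zeros. Such a section is zero. By \eqref{eq projection}, $\theta$ then vanishes on a dense subset of $C$, so $\theta=0$.

By construction $\mu$ factors through the relative Hilbert scheme of six points on the smooth hyperplane sections of $S$, which is smooth of dimension $4+6$. Hence $\dim T_CM_3\leq10$. On the other hand, all components of $M_3$ have dimension $\geq10$ by Lemma \ref{lemma total}.
\end{proof}

\begin{proposition}\label{proposition form}
There is an irreducible component $Z_1\subset Z'$ of dimension $8$, along which $Z'$ is generically smooth, such that a projective resolution $\wt Z\to Z_1$ carries a holomorphic $2$-form $\sigma$ with $\sigma^4\neq0$.
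\end{proposition}
\begin{proof}
By Lemma \ref{lemma immersion} the open subscheme $a(M^\circ)\subset Z'$ is non-empty and smooth of dimension $8$. Let $Z_1$ be the closure of one of its components. Then $\wt M=M_3\times_{Z'}\wt Z$ is a smooth projective variety, and $\mu$ defines a rational map $\wt M\ratl\Hilb^6(\wt S)$. The target is a projective symplectic manifold of dimension $12$ by \cite{Be83}. The map is defined outside a set of codimension $\geq 2$, so the symplectic form pulls back to a holomorphic $2$-form on all of $\wt M$.

If $T$ has codimension $2$ in a symplectic vector space, the radical $T\cap T^\perp$ has dimension $\leq2$. By Lemma \ref{lemma immersion} our form thus has rank $\geq8$ at a general point. Since $\P^2$ has no holomorphic $1$-forms or $2$-forms, it is the pullback of a holomorphic $2$-form $\sigma$ on $\wt Z$, and $\sigma^4\neq0$.
\end{proof}

\section{Duality and normality}\label{sec normal}

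So far $Z'$ might be reducible, non-reduced or of excess dimension. The next lemma deals with these possibilities together. For a normal variety $N$, we denote by $\omega_N$ the sheaf of forms of top degree that are regular on $N^\reg$. It is the dualizing sheaf of $N$, see \cite[Proposition 5.75]{KM}.

\begin{lemma}\label{lemma duality}
Let $X$ be a smooth variety of dimension $n+c$, and let $F\subset X$ be a projective subscheme cut out by functions $t_1,\ldots,t_c$. Let $F_1$ be an $n$-dimensional irreducible component of $F$ along which $F$ is generically reduced. Give $F_1$ the reduced structure and let $\nu:N\to F_1$ be its normalization. Then there is an $\sO_X$-linear map
\[
\tau:\nu_*\omega_N\to\omega_X|_F
\]
which is an isomorphism at the generic point of $F_1$. If $\eta\in H^0(N,\omega_N)$ and $\tau(\eta)$ does not vanish at a point $x\in F_1$, then the scheme $F$ is normal at $x$ and $\eta$ does not vanish at $x$.
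\end{lemma}
\begin{proof}
Let $K_\bullet$ be the Koszul complex of $t_1,\ldots,t_c$. It need not be a resolution of $\sO_F$, but there is still a map of complexes $K_\bullet\to\sO_F\to\nu_*\sO_N$. Applying $\sExt^c_X(-,\omega_X)$ and duality for the finite morphism $N\to X$, we get
\[
\tau:\ \nu_*\omega_N\cong\sExt^c_X(\nu_*\sO_N,\omega_X)\longrightarrow\sExt^c_X(K_\bullet,\omega_X)=\coker\bigl(\omega_X^{\oplus c}\xrightarrow{(t_i)}\omega_X\bigr)=\omega_X|_F .
\]
At the generic point of $F_1$ the $t_i$ form a regular sequence and $\sO_F=\nu_*\sO_N$. There $K_\bullet\to\nu_*\sO_N$ is a quasi-isomorphism, so $\tau$ is an isomorphism.

Suppose that $s=\tau(\eta)$ does not vanish at $x$, so that it is a basis of $(\omega_X|_F)_x$ over $A=\sO_{F,x}$. The ideal of $F_1$ in $A$ annihilates $\eta$, hence $s$, and is therefore zero. Thus $A=\sO_{F_1,x}$ is a domain. Let $g=u/v$, with $u,v\in A$, be integral over $A$. Then $g\eta\in(\nu_*\omega_N)_x$, so $\tau(g\eta)=ws$ for some $w\in A$. Multiplying by $v$ gives $us=vws$, that is, $g=w\in A$. So $A$ is normal. Finally, $\eta\notin\mathfrak m_x\omega_{N,x}$ because $\tau$ is linear.
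\end{proof}

\begin{proposition}\label{proposition normal}
The scheme $Z'$ is a normal irreducible variety of dimension $8$. Thus $\wt Z\to Z'$ is a resolution. The form $\sigma$ is non-degenerate on $(Z')^\reg\setminus D$.
\end{proposition}
\begin{proof}
We use Corollary \ref{corollary D} throughout. An irreducible component of $Z'$ that meets $D$ intersects the Cartier divisor $\sD$ in dimension $\geq7$, so it contains $D$. As $Z'$ is smooth along $D^\circ$, only one component meets $D$.

Apply Lemma \ref{lemma duality} to $Z_1\subset Z'\subset\sZ'$ and to the non-zero section $\eta=\sigma^4$ of $\omega_N$, where $\nu:N\to Z_1$ is the normalization. By Proposition \ref{proposition canonical} we obtain a section
\[
s=\tau(\sigma^4)\in H^0\bigl(Z',\sO(3\sD)|_{Z'}\bigr)
\]
that is non-zero at the generic point of $Z_1$. Let $e$ be the section of $\sO(\sD)$ defining $\sD$. Then $s/e^3$ is a non-zero rational function on $N$, regular outside $\nu^{-1}(D)$.

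Suppose that this function has a pole. Then $D\subset Z_1$. The map $\nu$ is an isomorphism over a neighborhood of $D^\circ$, and $\nu^{-1}(D\setminus D^\circ)$ has dimension $6$. So the pole is along $D^\circ$, say of order $k\geq1$. Its leading coefficient is a non-zero section of $\sO(k\sD)|_{D^\circ}$. This is impossible, since $D^\circ$ is covered by $\P^3$'s on which this bundle is $\sO(-k)$. Hence $s/e^3$ is regular on the normal projective variety $N$, and it is a non-zero constant.

So $s$ vanishes nowhere on $Z_1\setminus D$. By Lemma \ref{lemma duality} the scheme $Z'$ is normal at every point of $Z_1\setminus D$, and $\sigma$ is non-degenerate at the smooth ones among them. In particular, no other component of $Z'$ meets $Z_1$ outside $D$. By the first paragraph, none meets it in $D$ either. As $Z'$ is connected, $Z_1$ is its only component. Now $Z'$ has dimension $8$, so it is a complete intersection in $\sZ'$. It is normal outside $D$ and smooth at the generic point of $D$, hence normal by Serre's criterion.
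\end{proof}

\section{Contraction to the symplectic variety}\label{sec contraction}

It remains to contract $D$. The vanishing theorem we need is applied on the smooth variety $\sZ'$, so the singularities of $Z'$ play no role in it.

\begin{lemma}\label{lemma contraction}
There are a morphism $b:Z'\to Z$ onto a normal projective variety and a closed immersion $\iota:Y\into Z$ such that $b|_D=\iota\circ\pi$ and $b$ induces an isomorphism $Z'\setminus D\cong Z\setminus\iota(Y)$. Moreover, $\iota(Y^\reg)\subset Z^\reg$.
\end{lemma}
\begin{proof}
The surjection $\delta:\sZ'\to U\times G$ is generically finite, since both varieties have dimension $64$. So $B$ is nef and big relative to $\phi:\sZ'\to U$. By Proposition \ref{proposition canonical} we have $4L-\sD\sim K_{\sZ'}+4B$, and the relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM} gives $R^1\phi_*\sO(4L-\sD)=0$. Over an affine neighborhood of $f\in U$, every section of $4L|_\sD\sim4h$ therefore lifts to a section of $4L$. Restricting to the fiber, we find:
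\begin{equation}\label{eq lift}
\text{the pullback to $D$ of any quartic form on $\P^5$ extends to a section of $4L$ on $Z'$.}
\end{equation}
So $4L|_{Z'}$ has no basepoints on $D$. It has none outside $D$, because $L=B+\sD$ and $B$ is basepoint-free. Let $b:Z'\to Z$ be the Stein factorization of the morphism that it defines. The variety $Z$ is normal by Proposition \ref{proposition normal}.

Let $\Sigma\subset Z'$ be an irreducible curve. If $\Sigma\subset D$, then $L\cdot\Sigma=h\cdot\Sigma$. Otherwise $B\cdot\Sigma\geq0$ and $\sD\cdot\Sigma\geq0$. These numbers are not both zero, since a $\phi$-ample class is a rational combination of $B$ and $\sD$; hence $L\cdot\Sigma>0$. So $b$ contracts exactly the curves in the fibers of $\pi$. As $D$ is integral, $Y$ is normal and $\pi$ has connected fibers, we have $\pi_*\sO_D=\sO_Y$. Therefore $b|_D=\iota\circ\pi$ for a morphism $\iota:Y\to Z$, and \eqref{eq lift} shows that $\iota$ is a closed immersion. The fibers of $b$ are connected, so they are the fibers of $\pi$ and the points of $Z'\setminus D$. By Zariski's main theorem, $Z'\setminus D\cong Z\setminus\iota(Y)$.

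The last claim follows from Castelnuovo's argument, see \cite[V.5.7]{Ha}. Let $y\in Y^\reg$ and let $I$ be the ideal sheaf of $E=\pi^{-1}(y)\cong\P^3$ in $Z'$. The variety $Z'$ is smooth along $E$. By Proposition \ref{proposition canonical}, $I/I^2$ is an extension of $\sO_E^{\oplus4}$ by $\sO_E(1)$, which splits. So $I^k/I^{k+1}=S^k(\sO_E^{\oplus4}\oplus\sO_E(1))$ has no $H^1$, and $\bigoplus_kH^0(I^k/I^{k+1})$ is a polynomial ring on $8$ generators of degree one. By the theorem on formal functions, $\widehat\sO_{Z,\iota(y)}=\varprojlim H^0(\sO_{Z'}/I^k)$ is a power series ring.
\end{proof}

With $Z(Y):=Z$ we can now prove the theorem.

\begin{theorem}\label{theorem main}
Let $Y\subset\P^5$ be a cubic fourfold which contains no plane and whose singularities are isolated and simple. Then there exist a smooth $\P^2$-fibration $a$ and a birational morphism $b$,
\[
M_3(Y)\xrightarrow{\ a\ }Z'(Y)\xrightarrow{\ b\ }Z(Y),
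\]
where $Z(Y)$ is a projective symplectic variety of dimension $8$. There is also a closed immersion $\iota:Y\into Z(Y)$ which sends $Y^\reg$ into $Z(Y)^\reg$ and whose image is Lagrangian.
\end{theorem}
\begin{proof}
For smooth $Y$ this is Theorem \ref{theorem smooth}, so let $Y$ be singular. The fibration $a$ was defined in section \ref{sec fibration}, and Lemma \ref{lemma contraction} provides $b$ and $\iota$.

By Proposition \ref{proposition normal}, the composition $\wt Z\to Z'\to Z$ is a resolution of the normal eightfold $Z$. The form $\sigma$ is holomorphic on the projective manifold $\wt Z$, hence closed. It induces a holomorphic form on $Z^\reg$, which extends to a resolution by construction. The zero locus of $\sigma^4$ on $Z^\reg$ is a divisor. By Proposition \ref{proposition normal} it lies in $\iota(Y)$, which has codimension $4$, so it is empty. Thus $Z$ is a symplectic variety.

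Finally, $\sigma$ is holomorphic on every resolution of $Z$, so we may choose $\wt Z\to Z$ to be an isomorphism over $Z^\reg$. By \eqref{eq projection} there is a birational map $\P^4\ratl Y$. Composing it with $\iota$ gives a rational map $\P^4\ratl\wt Z$. The pullback of $\sigma$ along this map is a holomorphic $2$-form on $\P^4$, so it is zero. Hence $\sigma$ vanishes on the fourfold $\iota(Y^\reg)$, and $\iota(Y)$ is Lagrangian.
\end{proof}

\end{document}
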